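\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title[Minimal Lagrangian fibres]
{Minimal Lagrangian fibres of toric K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the subsets of the moment polytope that occur as the set
of minimal Lagrangian fibres of a smooth, or of a real analytic, toric
K\"ahler metric. This answers a question of Oliveira and Sena-Dias.
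\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\omega)$ be a closed connected toric symplectic manifold of
dimension $2n$, with moment map $\mu\colon M\to P\subset\R^n$. Over each
point $x$ of the interior $P^\circ$ of the polytope lies a Lagrangian
torus $L_x:=\mu^{-1}(x)$. A \emph{toric K\"ahler metric} is a
torus-invariant K\"ahler metric $g$ with K\"ahler form $\omega$. For such
a metric we set
\[
\cS(g):=\{x\in P^\circ: L_x\text{ is minimal in }(M,g)\}.
\]

An orbit is minimal exactly when its volume is critical among the
neighbouring orbits \cite{HL}. Hence $\cS(g)$ is the critical set of
$V_g(x):=\vol_g(L_x)$. It is never empty, since $V_g$ tends to zero at
$\partial P$. For a K\"ahler--Einstein metric, and more generally for a
metric of positive Ricci curvature, it is a single point, see
\cite{Goldstein,Pacini}. Without curvature assumptions there can be many
minimal fibres, and Oliveira and Sena-Dias \cite[Question 1]{OSD} posed
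the following problem.

\smallskip
{\sl Which subsets $S\subset P^\circ$ are of the form $\cS(g)$ for some
toric K\"ahler metric $g$?}
\smallskip

They obtained partial answers. For instance, they studied the metrics of
cohomogeneity one on $\mathbb{CP}^2$, for which $\cS(g)$ lies on a
diagonal of the triangle. In this class every non-empty finite subset of
the diagonal occurs, a continuum can occur, and $\cS(g)$ is finite
whenever $g$ is analytic \cite[Proposition 4]{OSD}.

The aim of this article is to show that the K\"ahler condition imposes
no restriction on $\cS(g)$ apart from a topological one, which comes
from the decay of $V_g$ at the boundary. To state it we need a
definition.

\begin{definition}
A smooth function $f\colon\R^n\to\R$ is called a {\sl well}, if
$f(x)=|x|^2$ outside a compact set. We write $\Crit f$ for its set of
critical points.
\end{definition}

\begin{theorem}\label{main}
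A subset $S\subset P^\circ$ equals $\cS(g)$ for some toric K\"ahler
metric $g$, if and only if $S$ is the critical set of a well.

Moreover, let $f$ be a well with $\Crit f\subset P^\circ$ and let
$K\subset P^\circ$ be compact. Then there are a toric K\"ahler metric
$g$ and constants $C,\eps>0$ such that
\begin{equation}\label{prescribed}
\cS(g)=\Crit f\qquad\text{and}\qquad V_g=Ce^{-\eps f/2}\quad\text{on }K.
\end{equation}
\end{theorem}

In particular the answer does not depend on the toric manifold, as long
as its polytope contains $S$ in its interior. Critical sets of proper
functions were investigated by Norton and Pugh \cite{NP} in the plane
and by Grayson and Pugh \cite{GP} in space. With the help of \cite{NP}
our criterion becomes completely explicit for toric surfaces.

\begin{corollary}\label{lowdim}
Let $S\subset P^\circ$.
\begin{itemize}
\item[(i)] For $n=1$, the set $S$ is of the form $\cS(g)$, if and only
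if it is non-empty and compact.
\item[(ii)] For $n=2$, the set $S$ is of the form $\cS(g)$, if and only
if it is non-empty and compact and no component of $\R^2\setminus S$ is
simply connected.
\item[(iii)] For $n=3$, the set $S$ is of the form $\cS(g)$, if and only
if it is compact and is the critical set of a smooth proper function on
$\R^3$.
\end{itemize}
\end{corollary}

The next corollary holds in all dimensions. Here a \emph{ball} is a
smoothly embedded closed $n$-dimensional disk in $\R^n$.

\begin{corollary}\label{alldim}~
\begin{itemize}
\item[(i)] A connected set $S\subset P^\circ$ is of the form $\cS(g)$,
if and only if it is the intersection of a sequence of balls, each
contained in the interior of the preceding one.
\item[(ii)] Let $\Sigma\subset P^\circ$ be a round $(n-1)$-sphere with
centre $x_0$. For every compact $A\subset\Sigma$ the set
$A\cup\{x_0\}$ is of the form $\cS(g)$.
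\end{itemize}
\end{corollary}

Thus the minimal fibres can never be parameterized by a single circle.
On the other hand, after one isolated point has been added, every
compact subset of a euclidean space is homeomorphic to some $\cS(g)$
once $n$ is large enough.

\begin{remark}
For $n\ge3$ we know of no explicit description of all disconnected
critical sets of wells. This is a question of differential topology,
and it is delicate already for links in $\R^3$, see \cite{GP}.
Theorem \ref{main} shows that the geometric problem is equivalent to it.
\end{remark}

It is natural to ask what changes for analytic metrics. We call a toric
K\"ahler metric \emph{analytic}, if the smooth part $v$ of its
symplectic potential (see Section \ref{sec potentials}) is real analytic
in a neighbourhood of $P$.

\begin{theorem}\label{analytic}
A subset $S\subset P^\circ$ equals $\cS(g)$ for some analytic toric
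K\"ahler metric $g$, if and only if $S$ is the critical set of a well
that is real analytic in a neighbourhood of $S$.
\end{theorem}

\begin{corollary}\label{finite}
Every non-empty finite subset of $P^\circ$ equals $\cS(g)$ for an
analytic toric K\"ahler metric. So does the union of any round sphere in
$P^\circ$ with its centre.
\end{corollary}

Hence the finiteness found in \cite{OSD} for analytic metrics of
cohomogeneity one fails for general analytic toric metrics, on every
toric manifold with $n\ge2$.

The mean curvature flow moves fibres to fibres \cite{Pacini}. Since
\eqref{prescribed} prescribes the volume function itself, it also has a
consequence for this flow.

\begin{corollary}\label{flow}
Every closed toric symplectic $4$-manifold carries a toric K\"ahler
metric and a Lagrangian mean curvature flow that exists for all
$t\ge0$, has uniformly bounded second fundamental form, and does not
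converge. Its subsequential limits form a circle of minimal fibres.
\end{corollary}

To prescribe $V_g$ means to solve a real Monge--Amp\`ere equation on $P$
with singular boundary conditions. This boundary value problem was
treated for polygons by Rubin \cite{Rubin}, but we will not need its
solvability. Instead we add a large multiple of $|x|^2$ to the
symplectic potential. On compact subsets of $P^\circ$ the equation then
becomes a small perturbation of Poisson's equation. The perturbation is
not small near $\partial P$, but there an estimate that is uniform in
the large parameter excludes all critical points.

The article is arranged as follows. Section \ref{sec toric} contains the
formula for the mean curvature of the fibres and two lemmas on functions
that increase towards the boundary. Theorems \ref{main} and
\ref{analytic} are proved in Section \ref{sec proofs}, and the
corollaries in Section \ref{sec examples}.

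\section{Toric K\"ahler metrics and the mean curvature of their fibres}
\label{sec toric}

\subsection{Symplectic potentials}\label{sec potentials}~

Write $P=\{\ell_1\ge0,\dots,\ell_d\ge0\}$, where the $\ell_i$ are affine
functions whose gradients $a_i$ are the primitive inward normals of the
facets. Guillemin's potential and its Hessian are
\[
u_0:=\frac12\sum_i\ell_i\log\ell_i,\qquad
D^2u_0=\frac12\sum_i\frac{a_ia_i^T}{\ell_i}.
\]
A function $u=u_0+v$ with $v\in C^\infty(P)$ is a \emph{symplectic
potential}, if $D^2u>0$ on $P^\circ$ and if
\begin{equation}\label{delta}
\delta_u:=\ell_1\cdots\ell_d\,\det D^2u
\end{equation}
extends to a smooth positive function on $P$. We use the following
description of toric metrics \cite{Guillemin,Abreu}.

\begin{theorem}[Guillemin, Abreu]
The function $u_0$ is a symplectic potential. Every symplectic potential
$u$ defines a toric K\"ahler metric, which in action-angle coordinates
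on $\mu^{-1}(P^\circ)\cong P^\circ\times\R^n/2\pi\mathbb Z^n$ reads
\begin{equation}\label{metric}
g=u_{jk}\,dx^jdx^k+u^{jk}\,d\theta_jd\theta_k,\qquad
(u^{jk})=(u_{jk})^{-1}=(D^2u)^{-1}.
\end{equation}
Every toric K\"ahler metric is of this form after an equivariant
symplectomorphism that preserves $\mu$.
\end{theorem}

\begin{lemma}\label{potential}
If $v\in C^\infty(P)$ satisfies $D^2v>0$ on $P$, then $u=u_0+v$ is a
symplectic potential.
\end{lemma}

\begin{proof}
We have $D^2u>D^2u_0>0$. The matrices $a_ia_i^T$ have rank one, so
$\det D^2u$ is an affine function of each of the quantities $1/\ell_i$.
Therefore $\delta_u$ is a polynomial in the $\ell_i$ and the entries of
$D^2v$, and it is smooth on $P$. Finally $\delta_u\ge\delta_{u_0}>0$.
\end{proof}

For a symplectic potential $u$ we put
\[
\Phi_u:=\log\det D^2u.
\]
By \eqref{metric} the mean curvature vector of $L_x$ satisfies
\[
g(\overrightarrow H,\partial_j)
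=-\tfrac12u_{ab}\,\partial_ju^{ab}=\tfrac12\partial_j\Phi_u.
\]
We conclude that
\begin{equation}\label{mean}
V_g=(2\pi)^ne^{-\Phi_u/2},\qquad
\overrightarrow H=\tfrac12u^{jk}\,\partial_j\Phi_u\,\partial_k,\qquad
\cS(g)=\Crit\Phi_u.
\end{equation}

\subsection{Outward functions}~

The function
\[
w:=\Delta u_0=\frac12\sum_i\frac{|a_i|^2}{\ell_i}
\]
is strictly convex on $P^\circ$ and tends to infinity at $\partial P$.
Let $o$ be its minimum point, and let
\[
R:=\sum_j(x^j-o^j)\,\partial_j,\qquad b_i:=\ell_i(o)>0.
\]
Then $Rw>0$ away from $o$, and $R\ell_i=\ell_i-b_i$.

\begin{definition}
Let $U$ be either $P^\circ$ or $\R^n$. A function $f\in C^\infty(U)$ is
{\sl outward}, if $Rf>0$ outside a compact subset of $U$.
\end{definition}

The function $w$ is outward on $P^\circ$, and every well is outward on
$\R^n$.

\begin{lemma}\label{glue}
Let $f_1,f_2$ be outward on $U$ and let $K\subset U$ be compact. There
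is an $h\in C^\infty(U)$ such that $\Crit h=\Crit f_1$, such that
$h-f_1$ is constant on $K$, and such that $h=f_2$ outside a compact
subset of $U$.
\end{lemma}

\begin{proof}
Put $\sigma=w$ if $U=P^\circ$, and $\sigma=|x-o|^2$ if $U=\R^n$. Choose
$t$ such that $K\subset\{\sigma<t\}$ and $Rf_1,Rf_2>0$ on
$\{\sigma\ge t\}$. Let $\eta$ be a smooth non-decreasing function of
$\sigma$ with $\eta=0$ for $\sigma\le t$ and $\eta=1$ for
$\sigma\ge t+1$. Choose a constant $c$ with $f_1-c\le f_2$ on
$\{\sigma\le t+1\}$, and set
\[
h:=(1-\eta)(f_1-c)+\eta f_2.
\]
On $\{\sigma\le t\}$ we have $h=f_1-c$. On $\{\sigma\ge t\}$ we have
\[
Rh=(1-\eta)Rf_1+\eta Rf_2+(f_2-f_1+c)R\eta>0.\qedhere
\]
\end{proof}

\begin{lemma}\label{radial}
For every compact $K\subset P^\circ$ there is a diffeomorphism
$\psi\colon P^\circ\to\R^n$ that is the identity on $K$ and has the
following property: $f$ is outward on $\R^n$, if and only if
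$f\circ\psi$ is outward on $P^\circ$.
\end{lemma}

\begin{proof}
Let $\rho\ge1$ be a smooth, non-decreasing and unbounded function of $w$
with $\rho=1$ on $K$, and put $\psi(x):=o+\rho(x)(x-o)$. Then
$R\rho\ge0$ and $\det d\psi=\rho^{n-1}(\rho+R\rho)>0$. The map $\psi$
takes each segment from $o$ to $\partial P$ bijectively to the ray that
contains it, so it is a diffeomorphism. It carries $R$ to a positive
multiple of $R$.
\end{proof}

\section{Prescribing the minimal fibres}\label{sec proofs}

\subsection{An estimate at the boundary}~

We write $m(x):=\min_i\ell_i(x)$. The point of the next lemma is that
$m_0$ does not depend on $\eps$.

\begin{lemma}\label{boundary}
For each $C_0>0$ there are $\eps_0,m_0>0$ with the following property.
If $v\in C^\infty(P)$ satisfies $\|v\|_{C^3(P)}\le C_0$ and if
$0<\eps\le\eps_0$, then
\begin{equation}\label{ansatz}
u=u_0+\frac{|x|^2}{2\eps}+v
\end{equation}
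is a symplectic potential and $R\Phi_u>0$ on $\{0<m<m_0\}$.
\end{lemma}

\begin{proof}
Choose $\eps_0\le1$ such that $\frac12I\le I+\eps D^2v\le2I$ for all $v$
and $\eps$ in question. Then $u$ is a symplectic potential by Lemma
\ref{potential}.

The constants $C_1,C_2,C_3$ below depend only on $P$ and $C_0$. Consider
a point where $m\le1$ and $m\le b_i/2$ for all $i$. There the matrix
\[
G:=\eps D^2u=I+\eps D^2v+\eps D^2u_0
\]
satisfies
\begin{equation}\label{Gbounds}
\frac{m}{C_1}\,I\le G^{-1}\le2I.
\end{equation}
We apply $R$ to $\Phi_u=\log\det G-n\log\eps$ and obtain
\begin{equation}\label{RPhi}
\frac1\eps R\Phi_u
=\sum_i\frac{b_i-\ell_i}{2\ell_i^2}\,\langle G^{-1}a_i,a_i\rangle
+\tr\bigl(G^{-1}R(D^2v)\bigr),
\end{equation}
where $R$ acts on the entries of $D^2v$.

The last term is bounded by $C_2$. Since $(\ell_i-2b_i)^2\ge0$, each
coefficient satisfies
\[
\frac{b_i-\ell_i}{2\ell_i^2}\ge-\frac1{8b_i}.
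\]
By \eqref{Gbounds} every term of the sum is therefore bounded below by a
constant. For an index $k$ with $\ell_k=m$ the corresponding term is at
least
\[
\frac{b_k}{4m^2}\cdot\frac{m}{C_1}\,|a_k|^2.
\]
Altogether $\eps^{-1}R\Phi_u\ge(C_3m)^{-1}-C_3$, and this is positive
for small $m$.
\end{proof}

\subsection{Smooth metrics}\label{sec smooth}~

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $S=\cS(g)$, and let $u$ be the symplectic potential
of $g$. By \eqref{delta},
\[
R\Phi_u=R\log\delta_u+\sum_i\Bigl(\frac{b_i}{\ell_i}-1\Bigr),
\]
which tends to infinity at $\partial P$. So $\Phi_u$ is outward and
$S=\Crit\Phi_u$ is compact. Let $K\subset P^\circ$ be a compact
neighbourhood of $S$, and take $\psi$ from Lemma \ref{radial}. Lemma
\ref{glue}, applied on $\R^n$ to $\Phi_u\circ\psi^{-1}$ and $|x|^2$,
yields a well $f$ with
\begin{equation}\label{necessary}
\Crit f=S,\qquad f-\Phi_u\ \text{ constant on }K.
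\end{equation}

Conversely, let $f$ be a well with $S:=\Crit f\subset P^\circ$, and let
$K\subset P^\circ$ be compact. After enlarging $K$ we may assume that
$S$ lies in its interior. We construct the metric in three steps.

\smallskip\noindent
\emph{Step 1: the linear problem.}
Take $\psi$ from Lemma \ref{radial}. The function $f\circ\psi$ is
outward on $P^\circ$ and has critical set $S$. We apply Lemma \ref{glue}
to $f\circ\psi$ and $w$. This gives $h\in C^\infty(P^\circ)$ with
\[
\Crit h=S,\qquad h-f\ \text{ constant on }K,\qquad
h-w\in C^\infty_c(P^\circ).
\]
Let $v_0\in C^\infty(\R^n)$ be the convolution of $h-w$ with the
fundamental solution of the Laplacian. Since $w=\Delta u_0$, we have
\begin{equation}\label{poisson}
\Delta(u_0+v_0)=h\qquad\text{on }P^\circ.
\end{equation}

\smallskip\noindent
\emph{Step 2: correction on $K$.}
For a symmetric matrix $A$ put
\[
N(\eps,A):=\frac1\eps\log\det(I+\eps A)
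=\int_0^1\tr\bigl((I+s\eps A)^{-1}A\bigr)\,ds.
\]
The integral shows that $N$ is smooth across $\eps=0$, with
$N(0,A)=\tr A$. A potential of the form \eqref{ansatz} satisfies
\begin{equation}\label{PhiN}
\Phi_u=-n\log\eps+\eps\,N\bigl(\eps,D^2(u_0+v)\bigr).
\end{equation}

Choose $t$ so large that the smooth domain $\Omega:=\{w<t\}$ contains
$K$. Its closure is a compact subset of $P^\circ$. Fix
$\alpha\in(0,1)$, and let $X$ be the space of functions in
$C^{3,\alpha}(\overline\Omega)$ that vanish on $\partial\Omega$. The map
\[
(\eps,\phi)\longmapsto N\bigl(\eps,D^2(u_0+v_0+\phi)\bigr)-h
\]
is of class $C^1$ from a neighbourhood of the origin in $\R\times X$ to
$C^{1,\alpha}(\overline\Omega)$. It vanishes at the origin by
\eqref{poisson}. Its derivative with respect to $\phi$ at the origin is
$\Delta\colon X\to C^{1,\alpha}(\overline\Omega)$, which is an
isomorphism by Schauder theory \cite[Chapter 6]{GT}.

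The implicit function theorem gives, for small $\eps$, functions
$\phi_\eps\in X$ with
\begin{equation}\label{corrected}
N\bigl(\eps,D^2(u_0+v_0+\phi_\eps)\bigr)=h\quad\text{on }\Omega,
\end{equation}
and $\phi_\eps\to0$ in $X$ as $\eps\to0$. The equation is elliptic with
smooth data, so $\phi_\eps$ is smooth in $\Omega$.

Fix $\eta\in C^\infty_c(\Omega)$ with $\eta=1$ near $K$, and set
\[
v_\eps:=v_0+\eta\phi_\eps\in C^\infty(\R^n),\qquad
u_\eps:=u_0+\frac{|x|^2}{2\eps}+v_\eps,\qquad
h_\eps:=N\bigl(\eps,D^2(u_0+v_\eps)\bigr).
\]
By \eqref{PhiN}, the functions $\Phi_{u_\eps}$ and $h_\eps$ have the
same critical points.

\smallskip\noindent
\emph{Step 3: the critical set.}
Let $\eps_0,m_0$ be the constants of Lemma \ref{boundary} for
$C_0:=\|v_0\|_{C^3(P)}+2$. Take $\eps\in(0,\eps_0]$ so small that
$\|v_\eps\|_{C^3(P)}\le C_0-1$. Then $u_\eps$ is a symplectic potential,
and $h_\eps$ has no critical point outside the compact set
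\[
Q:=\{m\ge m_0\}\subset P^\circ,
\]
which does not depend on $\eps$.

By \eqref{corrected} we have $h_\eps=h$ near $K$, so the critical points
of $h_\eps$ in $K$ are exactly those of $S$. On $Q\setminus K$ the
gradient of $h$ is bounded away from zero, because $S$ lies in the
interior of $K$. Moreover $h_\eps\to h$ in $C^1(Q)$ as $\eps\to0$. For
small $\eps$ there is therefore no critical point in $Q\setminus K$.

Thus $\Crit\Phi_{u_\eps}=S$, and $\Phi_{u_\eps}-\eps f$ is constant on
$K$. In view of \eqref{mean} this is \eqref{prescribed}.
\end{proof}

\subsection{Analytic metrics}~

An arbitrary analytic approximation of $v_\eps$ would destroy degenerate
critical points. We therefore approximate within a power of the Jacobian
ideal of $f$. Let $\cO$ be the sheaf of real analytic functions on
$\R^n$. We use Cartan's Theorems A and B in their real form
\cite{Cartan}: each stalk of a coherent $\cO$-module on $\R^n$ is
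generated by global sections, and the higher cohomology of such a module
vanishes.

\begin{proof}[Proof of Theorem \ref{analytic}]
If $g$ is analytic, then $\Phi_u$ is analytic on $P^\circ$, and the well
in \eqref{necessary} is analytic near $S$.

Conversely, let $f$ be a well with $\Crit f=S\subset P^\circ$ that is
analytic near $S$. We keep the notation of Section \ref{sec smooth}, fix
a small $\eps$ as there, and write $u=u_\eps$ and $v=v_\eps$. Near $S$
the potential $u$ is a smooth solution of the elliptic equation
\[
\log\det D^2u=\eps f+\mathrm{const},
\]
whose data are analytic. Hence $u$ is analytic near $S$ \cite{Morrey},
and so is $v$.

Let $\cI\subset\cO$ be the sheaf of ideals that is generated by
$\partial_1f,\dots,\partial_nf$ near $S$ and equals $\cO$ on
$\R^n\setminus S$. The two descriptions agree where both apply, because
$S=\Crit f$. So $\cI$ and its fourth power $\cI^4$ are coherent.

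The sheaf $\cO/\cI^4$ is supported on $S$, and $v$ defines a global
section of it. By Theorem B this section is the class of an analytic
function $v_1$ on $\R^n$. By Theorem A and compactness there are global
sections $g_1,\dots,g_J$ of $\cI^4$ that generate its stalks at all
points of $P$. We claim that
\[
v-v_1=\sum_jg_j\chi_j\quad\text{on }P
\]
with smooth functions $\chi_j$. Near a point of $S$ this holds because
$v-v_1$ is a section of $\cI^4$. Near any other point of $P$ it holds
because one of the $g_j$ is non-zero there. A partition of unity
combines the local representations.

Given $\tau>0$, choose polynomials $p_j$ with
$\|p_j-\chi_j\|_{C^3(P)}\le\tau$, and set
\[
v':=v_1+\sum_jg_jp_j,\qquad e:=v'-v=\sum_jg_j(p_j-\chi_j).
\]
The function $v'$ is analytic on $\R^n$. All derivatives of the $g_j$ of
order at most three are sections of $\cI$. On the compact set $P$ they
are therefore bounded by a constant times $|\nabla f|$. This gives
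\begin{equation}\label{error}
\sum_{k=0}^3|D^ke|\le C\tau|\nabla f|\qquad\text{on }P,
\end{equation}
where here and below $C$ does not depend on $\tau$.

For small $\tau$ we have $\|v'\|_{C^3(P)}\le C_0$. By Lemma
\ref{boundary}, the function $u':=u+e$ is then the potential of an
analytic toric K\"ahler metric, and $\Phi_{u'}$ has no critical point
outside $Q$.

On $Q$ we have $|\nabla\Phi_u|\ge c|\nabla f|$ for some $c>0$. Indeed,
$\nabla\Phi_u=\eps\nabla f$ near $S$, and $\nabla\Phi_u$ has no other
zeros. Since $D^2u$ is smooth and positive definite on $Q$, estimate
\eqref{error} implies that on $Q$, for small $\tau$,
\[
|\nabla\Phi_{u'}-\nabla\Phi_u|
\le C\bigl(|D^2e|+|D^3e|\bigr)
\le C\tau|\nabla f|
\le\tfrac12|\nabla\Phi_u|.
\]
The two gradients thus have the same zeros in $Q$, and
$\Crit\Phi_{u'}=S$.
\end{proof}

\section{Critical sets of wells}\label{sec examples}

In this section we prove the corollaries. We use the disk theorem
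\cite{Palais} in two forms. Every ball is mapped to the unit ball by a
compactly supported diffeomorphism of $\R^n$. And if one ball lies in
the interior of another, the region between them is diffeomorphic to
$S^{n-1}\times[0,1]$.

\begin{lemma}\label{ball}
Let $B$ be a ball, and let $f_0$ be a smooth function near $B$ whose
outward normal derivative on $\partial B$ is positive. Then there is a
well $f$ such that $f-f_0$ is constant on $B$ and $\Crit f\subset B$.
\end{lemma}

\begin{proof}
Composition with a compactly supported diffeomorphism preserves the
class of wells. So we may assume that $B$ is the unit ball. Then
$\partial_rf_0>0$ on a thin annulus $1\le r\le1+\tau$, where $r=|x|$.
Let $\eta$ be a non-decreasing function of $r$ that passes from $0$ to
$1$ inside this annulus. For large $c$ the function
\[
f=(1-\eta)(f_0-c)+\eta|x|^2
\]
satisfies $\partial_rf>0$ for $r\ge1$, by the computation in Lemma
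\ref{glue}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{lowdim}]
A well is proper, and its critical set is non-empty and compact.

(i) Let $S\subset\R$ be compact and let $t_1\in S$. Choose a smooth
function $k\ge0$ that vanishes exactly on $S$, and let $f_0$ be a
primitive of $(t-t_1)k(t)$. Then $\Crit f_0=S$. Apply Lemma \ref{ball}
to a large interval, and then Theorem \ref{main}.

(ii), (iii) Let $n\in\{2,3\}$, and let $f_0\colon\R^n\to\R$ be smooth
and proper with compact critical set $S$. Since $\R^n$ has one end, we
may assume after a change of sign that $f_0\to+\infty$ at infinity. Take
$c>\max_Sf_0$. The gradient flow identifies $\{f_0\ge c\}$ with
$\Sigma\times[0,\infty)$, where $\Sigma=f_0^{-1}(c)$.

This set is a neighbourhood of infinity, so $\Sigma$ is connected. For
$n=3$ it is also simply connected, because $\R^3$ is simply connected at
infinity. By the theorems of Schoenflies and Alexander, $\{f_0\le c\}$
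is a ball. Lemma \ref{ball} now shows that $S$ is the critical set of a
well.

Together with Theorem \ref{main} this proves (iii), and the same
statement for $n=2$. Part (ii) then follows from the theorem of Norton
and Pugh \cite{NP}: a non-empty compact set $S\subset\R^2$ is the
critical set of a smooth proper function, if and only if every component
of $\R^2\setminus S$ is multiply connected.
\end{proof}

\begin{proof}[Proof of Corollary \ref{alldim}]
(i) The link between nested balls and critical sets is classical, compare
\cite{GP}. We include the argument.

Let $S=\Crit f$ be connected, where $f$ is a well. By Sard's theorem the
connected set $f(S)$ has measure zero, so it is a point. As every
minimum point is critical, $S=\{f=\min f\}$. For large $c$ the set
$\{f\le c\}$ is a round ball. There is no critical value above $\min f$,
so $\{f\le c\}$ is a ball for every $c>\min f$. These balls decrease to
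$S$ as $c\downarrow\min f$.

Conversely, let $S=\bigcap_{k\ge0}B_k$ with
$B_{k+1}\subset\operatorname{int}B_k$. By the disk theorem, and by
joining collars, we find a continuous function $\phi\ge0$ near $B_0$
with the following properties. It satisfies $B_k=\{\phi\le2^{-k}\}$ for
all $k$, and outside $S=\{\phi=0\}$ it is smooth without critical
points.

Let $\zeta_k$ be a smooth function that vanishes on $(-\infty,2^{-k}]$
and has positive derivative on $(2^{-k},\infty)$. Then
$\zeta_k\circ\phi$ is smooth and vanishes near $S$. If $c_k>0$ tends to
zero fast enough, the series $f_0=\sum_kc_k\,\zeta_k\circ\phi$ converges
in $C^\infty$ near $B_0$. Its differential vanishes on $S$ and is a
positive multiple of $d\phi$ elsewhere. Now apply Lemma \ref{ball} and
Theorem \ref{main}.

(ii) Use polar coordinates $(r,\sigma)$ centred at $x_0$ and scaled so
that $\Sigma=\{r=1\}$. Choose a smooth function $a\colon\Sigma\to[0,1]$
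with $a^{-1}(1)=A$. Choose also $b\in C^\infty_c(0,\infty)$ with
\[
b(1)=0,\qquad b'(1)=1,\qquad b'(r)<r\quad\text{for }r\ne1.
\]
Put $f_0=\frac12r^2-b(r)a(\sigma)$. For $r>0$ the derivative
$\partial_rf_0=r-b'a$ is non-negative, and it vanishes exactly on $A$.
The tangential derivatives vanish there as well, because $b(1)=0$. Hence
$\Crit f_0=A\cup\{x_0\}$. Apply Lemma \ref{ball} to a large round ball,
and then Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{finite}]
Let $S$ be finite and non-empty. Choose orthogonal coordinates
$(t,y)\in\R\times\R^{n-1}$ in which the points $(t_j,y_j)$ of $S$ have
distinct first coordinates. Let $p\colon\R\to\R^{n-1}$ be smooth with
compact support and equal to $y_j$ near $t_j$. Let $q$ be a polynomial
with
\[
q'(t)=(t-t_1)\prod_{j\ge2}(t-t_j)^2.
\]
The function $f_0=q(t)+|y-p(t)|^2$ has critical set $S$ and is analytic
near $S$. It satisfies
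\[
\langle\nabla f_0,x\rangle
=tq'(t)+2\langle y-p,\,y-tp'\rangle\ge tq'(t)+|y|^2-C,
\]
which is positive on large spheres.

For the union of the sphere $\{|x-x_0|=r\}$ with its centre we take
$f_0=(|x-x_0|^2-r^2)^2$ instead. In both cases Lemma \ref{ball} and
Theorem \ref{analytic} give the result.
\end{proof}

\begin{proof}[Proof of Corollary \ref{flow}]
We use a variant of the classical spiralling gradient flow, see
\cite{PM}. Choose polar coordinates $(r,\varphi)$, translated and scaled
so that the disk $B=\{r\le2\}$ lies in $P^\circ$. For $r<1$ put
\[
s:=\frac1{1-r},\qquad\beta:=3s-\varphi.
\]
Let $f_0$ be a smooth function near $B$ that equals
$-e^{-s}(2+\sin\beta)$ for $\frac12\le r<1$, vanishes for
$1\le r\le\frac32$, and equals $r^2$ near $\partial B$. By Lemma
\ref{ball} and Theorem \ref{main} there is a toric K\"ahler metric for
which $\Phi_u-\eps f_0$ is constant on $B$.

By \eqref{mean}, the fibres over $B$ move under the mean curvature flow
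according to
\[
\dot x=A(x)\nabla f_0,
\]
where $A$ is a smooth field of positive definite symmetric matrices. For
$\frac12\le r<1$ we have
\[
\nabla f_0=e^{-s}\bigl((2+\sin\beta-3\cos\beta)\nabla s
+\cos\beta\,\nabla\varphi\bigr),
\]
with $|\nabla s|=s^2$ and $|\nabla\varphi|\le2$. This gradient never
vanishes. Along a trajectory, with $\varphi$ lifted to $\R$, we obtain
\[
e^s\dot\beta
=3(2+\sin\beta-3\cos\beta)\langle A\nabla s,\nabla s\rangle+O(s^2).
\]
Since $\langle A\nabla s,\nabla s\rangle\ge cs^4$, there is an $s_1>2$
such that for $s\ge s_1$ we have $\dot\beta>0$ at $\beta=-\pi$ and
$\dot\beta<0$ at $\be```

The text above was cut off in the last proof; it continues from "Since $\langle A\nabla s,\nabla s\rangle\ge cs^4$" as follows.

```latex
Since $\langle A\nabla s,\nabla s\rangle\ge cs^4$, there is an $s_1>2$
such that for $s\ge s_1$ we have $\dot\beta>0$ at $\beta=-\pi$ and
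$\dot\beta<0$ at $\beta=0$.

Start the flow at a point with $s>s_1+\log3$ and $-\pi<\beta<0$. The
function $f_0$ increases along the trajectory, and
$e^{-s}\le-f_0\le3e^{-s}$. So $s>s_1$ for all time, and $\beta$ stays in
$(-\pi,0)$. The circle $\{r=1\}$ consists of stationary points, so the
trajectory does not reach it in finite time. It stays in a compact
subset of $P^\circ$, which gives the long time existence and the bound
on the second fundamental form.

All limit points of the trajectory are critical points of $f_0$.
Therefore $s\to\infty$, and then $\varphi=3s-\beta\to\infty$. Hence the
set of limit points is the whole circle $\{r=1\}$, and all fibres over
this circle are minimal.
\end{proof}

\end{document}
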